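\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist{nolistsep}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\add}{Add}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\bra}[1]{\langle #1\rangle}

\title{The Virtual Large Cardinal Hierarchy, Level by Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize\textsc{Abstract.}
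Virtual strongness, virtual supercompactness and the virtual form of Magidor's characterisation of supercompactness define the same large cardinal when they are required at every level $\theta$. Dimopoulos, Gitman and Nielsen asked whether they agree at each single level. We show that all the nontrivial implications between them fail, and that for $\theta=\kappa^+$ their consistency strengths are strictly increasing. The main theorem says that the target of a virtual strongness embedding can be replaced by a set in the ground model, and that if the old target is closed under countable sequences, then it contains the new one as an element. The same theorem separates the virtually $n$-superstrong cardinals from the virtually almost $n$-huge ones. Finally, we show that a cardinal can be faintly $\kappa^+$-strong without being virtually $\kappa^+$-strong.
\end{quote}

\tableofcontents

\section{Introduction}

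Virtual large cardinals originate in Schindler's remarkable cardinals \cite{Sch} and were developed systematically by Gitman and Schindler \cite{GS}. They are defined by elementary embeddings that may exist only in a forcing extension, but whose domains and targets consist of ground model sets. They are compatible with $V=L$, and they measure the strength of several natural statements. For example, a remarkable cardinal is equiconsistent with the absoluteness of the theory of $L(\mathbb R)$ under proper forcing \cite{Sch}, with the weak Proper Forcing Axiom \cite{BGS}, and with Harrington's Principle in third-order arithmetic \cite{CS}.

A striking feature of this hierarchy is that closure of the target appears to cost nothing. Strong and supercompact cardinals are far apart, yet their virtual versions coincide, and both coincide with the virtual version of Magidor's characterisation \cite{Mag} of supercompactness. This theorem of Gitman and Schindler is proved in \cite[Theorem 3.4]{DGN}. Its proof loses a level: to get one property at $\theta$, it uses another at $(2^{<\theta})^+$. Dimopoulos, Gitman and Nielsen asked whether the loss can be avoided \cite[Question 6.1]{DGN}. They also left open whether, at a fixed level, it matters that the target is contained in $V$.

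We show that the loss is unavoidable, and that even countable closure of the target raises the consistency strength. The usual way of comparing two virtual notions is to restrict an embedding until its domain and target are both elements of a larger target, which then sees the restriction by absoluteness. At a single level there is no larger target. We construct one as an ultrapower, allow it to be ill-founded, and make use of its ill-foundedness.

In Section~\ref{sec.targets} we prove the main result, Theorem~\ref{theo.main}. It replaces the target $N$ of a virtual embedding by the direct limit of a countable system that lies in $V$ and consists of elements of $N$. So the target can be taken in $V$, and a countably closed target already knows that there is an embedding of the same kind.

In Section~\ref{sec.strong} we answer the question of \cite{DGN}. Counterexamples occur for every first-order theory of $H_\theta$ that is realised at a remarkable cardinal. There are also infinitely many consistency strengths between virtual $\kappa^+$-strongness and virtual $\kappa^+$-supercompactness.

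In Section~\ref{sec.huge} we turn to virtually $n$-superstrong cardinals. Their definition asks for just one level, and closure produces a strictly stronger large cardinal.

In Section~\ref{sec.faint} we show that dropping the requirement $N\subseteq V$ does change the notion at a fixed level.

The scope of the paper is the local structure of the hierarchy. The other two questions of \cite{DGN}, which concern virtually Berkeley cardinals, are not treated here.

\section{Preliminaries}

We work in $\zfc$. The letters $\theta$ and $\bar\theta$ always denote regular uncountable cardinals. Without a superscript, $H_\theta$ and $V_\alpha$ are computed in $V$. An embedding is \textbf{generic} if it exists in a set forcing extension. By $\zfc^-$ we mean $\zfc$ without Power Set, formulated with Collection and the well-ordering principle. A set is regarded as a structure by equipping it with $\in$.

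We need the standard absoluteness lemma for generic embeddings in a form that displays its ranks. It restates the game characterisation in \cite[Proposition 4.1]{BGS}.

\begin{definition}
Let $H$ and $X$ be sets and let $\kappa\subseteq H\cap X$ be an ordinal. An \textbf{approximation} from $H$ into $X$ is a finite partial function $p$ from $H$ to $X$ that fixes each element of $\kappa\cap\dom p$ and satisfies
\[
H\models\varphi(\vec x)\iff X\models\varphi(p(\vec x))
\]
for all formulas $\varphi$ and all $\vec x$ from $\dom p$. For sets $P$ and $Q$ of approximations, $Q$ \textbf{answers} $P$ if for all $p\in P$ and $x\in H$ there is $q\in Q$ with $p\subseteq q$ and $x\in\dom q$.

Let $R_0$ be the set of all approximations, let $R_{\alpha+1}$ consist of the $p\in R_\alpha$ such that $R_\alpha$ answers $\{p\}$, and take intersections at limit stages. The eventual value of this sequence is $R_\infty$.
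\end{definition}

The ordinal $\kappa$ will always be the critical point under discussion.

\begin{lemma}[Folklore]\label{lemm.abs}
For an approximation $p$ from $H$ into $X$, the following are equivalent.
\begin{enumerate}
\item Some generic elementary embedding $H\to X$ extends $p$ and is the identity on $\kappa$.
\item $p\in R_\infty$.
\item $p$ belongs to a set of approximations that answers itself.
\end{enumerate}
These statements are absolute to transitive models of $\zfc^-$ containing $H$ and $X$.
\end{lemma}

\begin{proof}
By induction on $\alpha$, all finite restrictions of an embedding as in (i) lie in $R_\alpha$. This gives (i)$\Rightarrow$(ii). The set $R_\infty$ answers itself, which gives (ii)$\Rightarrow$(iii). Forcing below $p$ with a set as in (iii), ordered by extension, adds an embedding as in (i). Finally, a transitive model of $\zfc^-$ computes the $R_\alpha$ correctly, and by Separation and Collection it reaches a stage at which $R_\alpha=R_{\alpha+1}$.
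\end{proof}

We also use that a tree in $V$ which has an infinite branch in a forcing extension has one in $V$, since otherwise it would have a rank function. This is how Silver \cite{Sil} moves homogeneous sets to inner models.

\section{Targets in the ground model}\label{sec.targets}

In this section we prove the main theorem. The following definition covers all the virtual embeddings we shall consider.

\begin{definition}
A \textbf{$\theta$-embedding} is a generic elementary embedding $\pi\colon H_\theta\to N$ with a critical point $\kappa$, where $N$ is transitive, $N\subseteq V$ and $H_\theta^N=H_\theta$. Put $\kappa_0=\kappa$, and $\kappa_{i+1}=\pi(\kappa_i)$ as long as $\kappa_i<\theta$. We say that $\pi$ has \textbf{length $n$} if $\kappa_{n-1}<\theta\leq\kappa_n$, and that it is \textbf{exact} if moreover $\kappa_n=\theta$. The target $N$ is \textbf{countably closed} if it contains every $\omega$-sequence of its elements that lies in $V$.
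\end{definition}

The target need not be an element of $V$. If a $\theta$-embedding has no finite length, then its critical point is virtually rank-into-rank \cite[Proposition 3.7]{DGN}.

For the rest of the section, fix a $\theta$-embedding $\pi\colon H_\theta\to N$ of length $n$ in a forcing extension $V[g]$, and write
\[
H=H_\theta,\qquad p_0=\{(\kappa_i,\kappa_{i+1})\mid i<n\}.
\]
The critical point $\kappa$ is weakly compact by \cite[Proposition 3.2]{DGN}. Inductively, each $\kappa_{i+1}$ is inaccessible in $N$, and hence in $V$ if it is below $\theta$. So $V_{\kappa_{n-1}}\in H$, and
\[
U=\pi(V_{\kappa_{n-1}})=V_{\kappa_n}^N
\]
is a model of $\zfc$. If $\pi$ is not exact, then $H\in U$. If $\pi$ is exact, then $H=U$, so $H$ and $N$ satisfy $\zfc$. In both cases
\[
W=\{x\in N\mid N\models\text{``$x$ has hereditary size at most $|H|$''}\}
\]
is an element of $N$, and therefore of $V$. If $\pi$ is not exact, then $W\in U$.

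Call a set $Y$ \textbf{small} if $Y\in N$ and $N\models|Y|=|H|$. The next lemma finds a countable chain of small sets that can absorb an embedding of $H$. Using a descending sequence of nonstandard ordinals to continue a back-and-forth construction is a classical device from admissible set theory; see \cite{Bar}. The point here is that each step of the construction can be bounded inside $N$.

\begin{lemma}\label{lemm.chain}
In $V[g]$ there are sequences $\bra{X_k\mid k<\omega}$ and $\bra{P_k\mid k<\omega}$ of elements of $N$ such that for all $k$:
\begin{enumerate}
\item $X_k$ is small, $H\cup\{H,\theta,\kappa_n\}\subseteq X_k\subseteq X_{k+1}$, and $X_k\prec N$;
\item $P_k$ is a set of approximations from $H$ into $X_k$, $P_0=\{p_0\}$, and $P_{k+1}$ answers $P_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a regular $\chi>|H|$. In $V[g]$ we form the extender ultrapower of $H_\chi$ derived from $\pi$. Consider the pairs $(f,a)$, where $f\in V$ is a function from some $d\in H$ into $H_\chi$, and $a\in\pi(d)$. Given such pairs $(f_1,a_1),\dots,(f_m,a_m)$ and a formula $\varphi$, let
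\[
S_\varphi=\{\vec u\in\dom f_1\times\dots\times\dom f_m\mid H_\chi\models\varphi(f_1(u_1),\dots,f_m(u_m))\}.
\]
This set lies in $V$ and is a subset of an element of $H$, so $S_\varphi\in H$. Define equality and membership between pairs by the atomic cases of
\begin{equation}\label{eq.los}
M\models\varphi([f_1,a_1],\dots,[f_m,a_m])\iff\vec a\in\pi(S_\varphi),
\end{equation}
and let $M$ be the quotient structure. The usual induction proves \eqref{eq.los} for all $\varphi$: at an existential quantifier, choose in $V$ a function on the product of the domains that selects witnesses. So the map $j\colon H_\chi\to M$ given by constant functions is elementary, and $M\models\zfc^-$. The model $M$ may be ill-founded.

Every member of $j(H)$ is represented by a function with values in $H$. Since $\theta$ is regular, such a function is an element of $H$. Hence $[f,a]\mapsto\pi(f)(a)$ is an isomorphism from the members of $j(H)$ onto the transitive set
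\[
N^*=\bigcup_{d\in H}\pi(d)\subseteq N.
\]
We identify the two, so that $j(H)=N^*$ and $j\restr H=\pi$. In particular $M$ is an $\omega$-model, and it computes the satisfaction relation of $N^*$ correctly.

For $f_1,\dots,f_m\in H$, each of $N^*$ and $N$ satisfies $\varphi(\pi(f_1)(a_1),\dots,\pi(f_m)(a_m))$ exactly when
\[
\vec a\in\pi\bigl(\{\vec u\mid H\models\varphi(f_1(u_1),\dots,f_m(u_m))\}\bigr).
\]
For $N^*$ this follows from \eqref{eq.los}, and for $N$ from the elementarity of $\pi$. Thus $N^*\prec N$. Since $U,\kappa_n\in N^*$, we have $H,\theta\in N^*$. Applying $j$ to the fact that $H$ contains every function from one of its elements into $H$, we get:
\begin{equation}\label{eq.small}
\text{every function in $M$ from $H$ into $N^*$ belongs to $N^*$, and so does its range.}
\end{equation}

Both $H$ and $N^*$ are sets in $M$. Let $R^M_\alpha$ and $R^M_\infty$ be the sets of approximations from $H$ into $N^*$ as computed in $M$. By external induction, every finite restriction of $\pi$ belongs to $R_\alpha^M$ whenever $\alpha$ is in the well-founded part of the ordinals of $M$. In particular this holds for $p_0$.

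We claim that there are sets of approximations $Q_k\in M$, for $k<\omega$, such that $p_0\in Q_0$ and $Q_{k+1}$ answers $Q_k$. If $p_0\in R^M_\infty$, let every $Q_k$ be $R^M_\infty$. Otherwise there is an ordinal $\alpha_0$ of $M$ with $p_0\in R^M_{\alpha_0}\setminus R^M_{\alpha_0+1}$. Then $\alpha_0+1$ is not in the well-founded part, so neither is $\alpha_0$. Choose in $V[g]$ a descending sequence $\alpha_0>\alpha_1>\cdots$ of ordinals of $M$, and let $Q_k=R^M_{\alpha_k}$. As $R^M_{\alpha_k}\subseteq R^M_{\alpha_{k+1}+1}$, the set $Q_{k+1}$ answers $Q_k$. This proves the claim.

We now thin out the $Q_k$. The recursion takes place in $V[g]$, but each single step takes place in $M$. Let $P_0=\{p_0\}$. Suppose that $P_k\subseteq Q_k$ has size at most $|H|$ in $M$. Choosing one extension for each pair in $P_k\times H$, we get $P_{k+1}\subseteq Q_{k+1}$ that answers $P_k$ and has size at most $|H|$ in $M$. By the L\"owenheim--Skolem theorem in $M$, choose $X_k\prec N^*$ of size $|H|$ that includes $H\cup\{H,\theta,\kappa_n\}$, the earlier sets $X_l$, and the ranges of all members of $P_k$.

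By \eqref{eq.small}, the sets $P_k$ and $X_k$ belong to $N^*$, as does a bijection between $H$ and $X_k$. Since $X_k\prec N^*\prec N$, both (i) and (ii) hold.
\end{proof}

Each term of these sequences is in $V$, although the sequences themselves need not be. Moreover, $V$ may be unable to recognise the elements of $N$. It can, however, recognise their transitive collapses, because $W\in V$.

\begin{theorem}\label{theo.main}
Let $\pi\colon H_\theta\to N$ be a $\theta$-embedding of length $n$. Then there is a $\theta$-embedding $\pi'\colon H_\theta\to N'$ of length $n$ such that:
\begin{enumerate}
\item $N'\in V$ and $|N'|=|H_\theta|$;
\item $\pi'$ has the same $\kappa_0,\dots,\kappa_{n-1}$ as $\pi$, and is exact if and only if $\pi$ is;
\item if $N$ is countably closed, then $N'\in W$, and $N$ satisfies that there is such a generic embedding into $N'$.
\end{enumerate}
In (iii) it suffices that $N$ contains every $\omega$-sequence from $W$ that lies in $V$.
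\end{theorem}

\begin{proof}
Fix an ordinal $\Omega$ with $N\subseteq V_\Omega$. In $V$, let $\mathcal T$ be the tree of finite sequences of pairs $(X_k,P_k)$ of elements of $V_\Omega$ satisfying the following conditions, wherever the terms mentioned are defined.
\begin{enumerate}[label=(\alph*)]
\item $H\cup\{H,\theta,\kappa_n\}\subseteq X_k\prec X_{k+1}$, $|X_k|=|H|$, and $X_k$ satisfies $\zfc^-$ together with the statement that $H$ is its $H_\theta$.
\item $P_k$ is a set of approximations from $H$ into $X_k$, $P_0=\{p_0\}$, and $P_{k+1}$ answers $P_k$.
\item If $c_k\colon X_k\to N_k$ is the transitive collapse, then $N_k\in W$, and the map $i_k=c_{k+1}\circ c_k^{-1}\colon N_k\to N_{k+1}$ is in $W$.
\end{enumerate}

The sequences of Lemma~\ref{lemm.chain} give a branch through $\mathcal T$ in $V[g]$. Indeed, their terms lie in $V$, as do the bijections witnessing that the $X_k$ are small. Condition (c) holds because $N$ can compute the collapses of small sets. Therefore $\mathcal T$ has an infinite branch in $V$. From now on $X_k$, $P_k$, $N_k$ and $i_k$ refer to such a branch.

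Let $X=\bigcup_kX_k$ and $P=\bigcup_kP_k$. Since the chain is elementary, $P$ is a set of approximations into $X$, and it answers itself. Let $c\colon X\to N'$ be the transitive collapse. Then $N'\in V$ and $|N'|=|H|$. The map $c$ is the identity on the transitive set $H\cup\{H,\theta\}$. Hence $H_\theta^{N'}=H$, and $c$ fixes $\kappa_0,\dots,\kappa_{n-1}$. Also $c(\kappa_n)\geq\theta$, with equality if and only if $\kappa_n=\theta$. The set $\{c\circ p\mid p\in P\}$ answers itself, so Lemma~\ref{lemm.abs} provides a generic embedding $\pi'\colon H\to N'$ that extends $c\circ p_0$ and is the identity on $\kappa$. This proves (i) and (ii).

For (iii), the system $\bra{N_k,i_k\mid k<\omega}$ lies in $V$ and its terms are in $W$, so it belongs to $N$. Its direct limit is isomorphic to $X$, and hence is well-founded and extensional. Since $N\models\zfc^-$, the transitive collapse $N'$ of the direct limit belongs to $N$ and has size $|H|$ there. Thus $N'\in W$. By Lemma~\ref{lemm.abs}, $N$ sees a generic embedding into $N'$ as above.
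\end{proof}

If the old target is in $V$ and has more closure, then the new target can be given all but the last degree of that closure.

\begin{theorem}\label{theo.closure}
In Theorem~\ref{theo.main}, suppose that $N\in V$ and that $N$ is closed under $\nu$-sequences, where $\nu<\theta$ is an infinite regular cardinal. Then $N'$ can be chosen in $W$ and closed under sequences of length less than $\nu$.
\end{theorem}

\begin{proof}
Since $N\in V$, the finite sequences satisfying the conditions of Lemma~\ref{lemm.chain} form a tree in $V$. So we may take the sequences of that lemma to be in $V$. We work in $V$ throughout.

By the closure of $N$, a union of at most $\nu$ small sets is small. In particular $Y_0=\bigcup_kX_k$ is a small elementary submodel of $N$. Every small set $Y$ is included in a small elementary submodel of $N$. To see this, use Collection and choice in $N$ to find small sets $Y=Z_0\subseteq Z_1\subseteq\cdots$ such that $Z_{k+1}$ contains witnesses in $N$ for the first $k$ existential formulas with parameters in $Z_k$, and take the union. Furthermore, if $Y$ is small then so is ${}^{<\nu}Y$, because ${}^{<\nu}H\subseteq H$ and $N$ has a bijection between $H$ and $Y$.

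We can therefore build a continuous increasing chain $\bra{Y_\xi\mid\xi\leq\nu}$ of small elementary submodels of $N$ with ${}^{<\nu}Y_\xi\subseteq Y_{\xi+1}$. As $\nu$ is regular, $Y_\nu$ is closed under sequences of length less than $\nu$. So is its transitive collapse $N'$, which belongs to $W$. Finally, $\bigcup_kP_k$ is a set of approximations into $Y_\nu$ that answers itself, and we finish as in Theorem~\ref{theo.main}.
\end{proof}

\section{Virtually strong and virtually supercompact cardinals}\label{sec.strong}

We now compare the three local notions of \cite{DGN}.

\begin{definition}\label{defi.three}
A cardinal $\kappa<\theta$ is
\begin{itemize}
\item \textbf{virtually $\theta$-strong} if it is the critical point of a $\theta$-embedding $\pi\colon H_\theta\to N$ with $\pi(\kappa)>\theta$;
\item \textbf{virtually $\theta$-supercompact} if, in addition, $N$ can be chosen to contain every sequence of its elements that lies in $V$ and has length less than $\theta$;
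\item \textbf{virtually $\theta$-supercompact \`a la Magidor} if there are $\bar\kappa<\bar\theta<\kappa$ and a generic elementary embedding $H_{\bar\theta}\to H_\theta$ that has critical point $\bar\kappa$ and sends $\bar\kappa$ to $\kappa$.
\end{itemize}
\end{definition}

In \cite{DGN} the requirement $H_\theta^N=H_\theta$ is not listed in the second notion. It follows by $\in$-induction from closure and $N\subseteq V$, so the definitions agree. Our convention that $\bar\theta$ is regular is automatically met in the third notion when $\theta$ is a successor cardinal.

\begin{theorem}[Gitman--Schindler; see {\cite[Theorem 3.4]{DGN}}]\label{theo.gs}
If $\kappa$ has one of the three properties for all regular $\theta>\kappa$, then it has all three for all such $\theta$. These are exactly the remarkable cardinals.
\end{theorem}

The first consequence of Theorem~\ref{theo.main} is that two readings of virtual strongness agree at every level.

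\begin{corollary}\label{coro.inV}
If $\kappa$ is virtually $\theta$-strong, then this is witnessed by a target that is an element of $V$ and has size $2^{<\theta}$.\qed
\end{corollary}

To state the separations for all levels at once, let $T$ be a set of sentences in the language of set theory with one added constant. We say that the pair $(\kappa,\theta)$ has \textbf{type $T$} if $(H_\theta,\in,\kappa)\models T$. For example, if $T$ says that the constant is the largest cardinal, then the pairs of type $T$ are those with $\theta=\kappa^+$.

\begin{theorem}\label{theo.reflect}
Let $(\kappa,\theta)$ have type $T$. In each of the following cases $\kappa$ is inaccessible, and there is a pair $(\bar\kappa,\bar\theta)\in V_\kappa$ of type $T$ for which the conclusion holds both in $V$ and in $V_\kappa$.
\begin{enumerate}
\item If $\kappa$ is virtually $\theta$-supercompact, or just virtually $\theta$-strong with a countably closed target, then $\bar\kappa$ is virtually $\bar\theta$-strong.
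\item If $\kappa$ is virtually $\theta$-supercompact \`a la Magidor, then $\bar\kappa$ is virtually $\bar\theta$-supercompact.
\item If $\kappa$ is both virtually $\theta$-strong and virtually $\theta$-supercompact \`a la Magidor, then $\bar\kappa$ is virtually $\bar\theta$-supercompact \`a la Magidor.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (iii), let $\pi\colon H_\theta\to N$ witness virtual $\theta$-strongness, and let $U=\pi(V_\kappa)$. Since $\pi$ is the identity on $V_\kappa$, we have $V_\kappa\prec U$. Moreover $T\in V_\kappa$, $H_\theta^U=H_\theta$, and $\theta$ is regular in $U$ because $U\subseteq V$. So $U$ knows that $(\kappa,\theta)$ has type $T$.

(i) Take $N$ to be countably closed. Theorem~\ref{theo.main} gives a target $N'\in W\subseteq U$ for virtual $\theta$-strongness. By Lemma~\ref{lemm.abs}, $U$ satisfies that some pair of type $T$ is virtually strong at its level, with a set as the target. Hence so does $V_\kappa$. By Lemma~\ref{lemm.abs} again, $V_\kappa$ is right about this.

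(ii) Let $\sigma\colon H_{\bar\theta}\to H_\theta$ be a generic embedding with critical point $\bar\kappa$, where $\sigma(\bar\kappa)=\kappa>\bar\theta$. Then $(\bar\kappa,\bar\theta)$ has type $T$. Since $H_\theta$ is closed under sequences of length less than $\bar\theta$, the map $\sigma$ itself witnesses that $\bar\kappa$ is virtually $\bar\theta$-supercompact. In particular $\bar\kappa$ is inaccessible, and by elementarity so is $\kappa$.

To find a witness in $V_\kappa$ we take a hull, as in the proof of \cite[Theorem 3.4]{DGN}. By Lemma~\ref{lemm.abs}, some set $P$ of approximations from $H_{\bar\theta}$ into $H_\theta$ contains $\{(\bar\kappa,\kappa)\}$ and answers itself. By closing off in $\omega$ steps we may assume that $|P|\leq|H_{\bar\theta}|$. Choose $X\prec H_\theta$ of size $|H_{\bar\theta}|$ that is closed under sequences of length less than $\bar\theta$ and includes $H_{\bar\theta}\cup\{\bar\theta\}$ and the ranges of the members of $P$. The transitive collapse of $X$ lies in $V_\kappa$ and is the required target.

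(iii) The domain and target of the Magidor embedding are elements of $U$, and $U$ computes them correctly. By Lemma~\ref{lemm.abs}, $U$ satisfies that $\kappa$ is virtually $\theta$-supercompact \`a la Magidor. We reflect this to $V_\kappa$ as in (i).
\end{proof}

This answers \cite[Question 6.1]{DGN}.

\begin{corollary}\label{coro.answer}
Suppose that some pair $(\kappa,\theta)$ of type $T$ is virtually $\theta$-supercompact \`a la Magidor. For each of the three properties in Definition~\ref{defi.three}, in the order listed, choose a pair of type $T$ having that property whose first coordinate is least. Call these pairs $(\kappa_s,\theta_s)$, $(\kappa_c,\theta_c)$ and $(\kappa_m,\theta_m)$. Then
\[
\kappa_s<\kappa_c<\kappa_m,
\]
and:
\begin{enumerate}
\item $\kappa_s$ is not virtually $\theta_s$-supercompact;
\item $\kappa_c$ is not virtually $\theta_c$-supercompact \`a la Magidor;
\item $\kappa_m$ is not virtually $\theta_m$-strong.
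\end{enumerate}
Thus the only implication between the three properties at a fixed level is the trivial one, from virtual $\theta$-supercompactness to virtual $\theta$-strongness.
\end{corollary}

\begin{proof}
Parts (ii) and (i) of Theorem~\ref{theo.reflect} show that the pairs exist and that $\kappa_s<\kappa_c<\kappa_m$. Statements (i) and (ii) follow by minimality. Statement (iii) follows from Theorem~\ref{theo.reflect}(iii) and the minimality of $\kappa_m$.
\end{proof}

By Theorem~\ref{theo.gs}, the hypothesis holds for the full theory $T$ of $(H_\theta,\in,\kappa)$ whenever $\kappa$ is remarkable and $\theta>\kappa$ is regular. So the failure is not peculiar to the lowest level. At that level we can read off the consistency strengths.

\begin{corollary}\label{coro.strength}
Each of the following assertions implies that there is a transitive model of $\zfc$ together with any one assertion earlier in the list.
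\begin{enumerate}
\item Some $\kappa$ is virtually $\kappa^+$-strong.
\item[(ii)$_r$] Some $\kappa$ is virtually $\kappa^+$-strong with a target in $V$ that is closed under $\omega_r$-sequences. Here $r=0,1,2,\dots$, in increasing order.
\item[(iii)] Some $\kappa$ is virtually $\kappa^+$-supercompact with a target in $V$.
\item[(iv)] Some $\kappa$ is virtually $\kappa^+$-supercompact \`a la Magidor.
\end{enumerate}
The implication from (iii) to a transitive model of (i) holds without assuming that the target is in $V$.
\end{corollary}

\begin{proof}
Theorem~\ref{theo.reflect}(i) gives a model of (i) from any countably closed target. If the target is in $V$ and is closed under $\omega_{r+1}$-sequences, then Theorem~\ref{theo.closure} gives a target in $U=\pi(V_\kappa)$ that is closed under $\omega_r$-sequences. So $U$ is a model of (ii)$_r$, and it is a transitive set in $V$. This also handles (iii), which implies every (ii)$_r$. Finally, the proof of Theorem~\ref{theo.reflect}(ii) shows that under (iv) the model $V_\kappa$ satisfies (iii), and hence all the earlier assertions.
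\end{proof}

At the least virtually $\kappa^+$-strong cardinal we can say exactly where closure fails.

\begin{corollary}\label{coro.cof}
Assume $\gch$, and let $\kappa$ be the least cardinal that is virtually $\kappa^+$-strong. Then for every target $N$ witnessing this, the ordinal $(\kappa^{++})^N$ has countable cofinality in $V$.
\end{corollary}

\begin{proof}
Let $\theta=\kappa^+$ and $\delta=(\kappa^{++})^N$. Since $\pi(V_\kappa)\models\gch$, there is a surjection $e\colon\delta\to W$ in $N$. Suppose that $\delta$ has uncountable cofinality in $V$, and let $\bra{w_k\mid k<\omega}\in V$ be a sequence from $W$. Then all the $w_k$ lie in $e''\xi$ for some $\xi$ with $\theta\leq\xi<\delta$. Let $s\colon\theta\to\xi$ be a surjection in $N$, and choose in $V$ ordinals $\eta_k<\theta$ with $e(s(\eta_k))=w_k$. The sequence of the $\eta_k$ lies in $H_\theta\subseteq N$, so the sequence of the $w_k$ lies in $N$.

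The last sentence of Theorem~\ref{theo.main} now applies. The proof of Theorem~\ref{theo.reflect}(i) then gives some $\bar\kappa<\kappa$ that is virtually $\bar\kappa^+$-strong, a contradiction.
\end{proof}

\section{Virtually superstrong and almost huge cardinals}\label{sec.huge}

Theorem~\ref{theo.gs} depends on having embeddings at arbitrarily high levels. The definition of virtual superstrongness asks for a single level, and we show that here closure gives a different large cardinal outright.

\begin{definition}
Let $1\leq n<\omega$. Following \cite{DGN}, a cardinal $\kappa$ is \textbf{virtually $n$-superstrong} if, for some $\theta$, it is the critical point of a $\theta$-embedding for which $\kappa_n$ is defined and $\kappa_n\leq\theta$. We call $\kappa$ \textbf{virtually almost $n$-huge} if, for some $\theta$, it is the critical point of an exact $\theta$-embedding of length $n$ whose target contains every sequence of its elements that lies in $V$ and has length less than $\theta$.
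\end{definition}

A virtually almost $n$-huge cardinal is clearly virtually $n$-superstrong. Every virtually rank-into-rank cardinal is virtually almost $n$-huge, as one sees by restricting the embedding to a map $H_{\kappa_n}\to H_{\kappa_{n+1}}$.

\begin{theorem}\label{theo.huge}
Suppose that $\kappa$ is the critical point of an exact $\theta$-embedding of length $n$ with a countably closed target. Then $H_\theta\models\zfc$, and some $\bar\kappa<\kappa$ is virtually $n$-superstrong both in $V$ and in $H_\theta$.

In particular, the least virtually $n$-superstrong cardinal is not virtually almost $n$-huge, and the latter notion has strictly greater consistency strength.
\end{theorem}

\begin{proof}
Let $\pi\colon H_\theta\to N$ be the embedding. We saw in Section~\ref{sec.targets} that exactness implies $H_\theta\models\zfc$. By Theorem~\ref{theo.main}, $N$ contains a target $N'$ of an exact $\theta$-embedding of length $n$ with critical point $\kappa$, and $N$ sees this. The cardinal $\theta$ is regular in $N$. So $N$ satisfies that some cardinal below $\pi(\kappa)$ is virtually $n$-superstrong, with a set as the target. By elementarity, $H_\theta$ satisfies the same about some cardinal below $\kappa$. By Lemma~\ref{lemm.abs}, it is right.
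\end{proof}

\section{Faintly strong cardinals}\label{sec.faint}

Corollary~\ref{coro.inV} shows that strengthening $N\subseteq V$ to $N\in V$ does not change virtual $\theta$-strongness. In this section we consider dropping the requirement altogether. Following \cite{DGN}, a cardinal $\kappa$ is \textbf{faintly $\theta$-strong} if there is a generic elementary embedding $\pi\colon H_\theta\to N$ with critical point $\kappa$ such that $N$ is transitive, $\pi(\kappa)>\theta$ and $H_\theta^N=H_\theta$. A cardinal with this property for all regular $\theta>\kappa$ is remarkable \cite[Theorem 3.4]{DGN}, and the level-by-level problem is left open there.

We separate the two notions by means of the continuum function. The first half is Scott's argument for measurable cardinals.

\begin{proposition}\label{prop.scott}
If $\kappa$ is virtually $\kappa^+$-strong and $2^\alpha=\alpha^+$ for every inaccessible $\alpha<\kappa$, then $2^\kappa=\kappa^+$.
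\end{proposition}

\begin{proof}
Let $\pi\colon H_{\kappa^+}\to N$ be a witness. In $N$ the cardinal $\kappa$ is inaccessible and below $\pi(\kappa)$, so $N\models2^\kappa=\kappa^+$. The model $N$ has the correct power set of $\kappa$ and the correct $\kappa^+$, and its bijection between them lies in $V$.
\end{proof}

The lifting argument below follows the pattern of \cite[Theorem 3.12]{DGN}. For the standard facts on Easton iterations, see \cite{Cum}.

\begin{theorem}\label{theo.faint}
Suppose that $\kappa$ is virtually $\kappa^+$-strong and $2^\kappa>\kappa^+$. Then there is a forcing extension in which $\kappa$ is inaccessible and faintly $\kappa^+$-strong, but not virtually $\kappa^+$-strong.
\end{theorem}

\begin{proof}
Let $\theta=\kappa^+$. Let $\mathbb P$ be the Easton support iteration of length $\kappa$ that forces with $\add(\alpha^+,1)$ at each inaccessible $\alpha<\kappa$, and let $G\subseteq\mathbb P$ be $V$-generic. Since $\kappa$ is Mahlo, $\mathbb P$ has size $\kappa$ and the $\kappa$-chain condition, and $\kappa$ remains inaccessible. Hence $2^\kappa>\kappa^+$ in $V[G]$. The forcing at stage $\alpha$ makes $2^\alpha=\alpha^+$, and later stages add no subsets of $\alpha$. By Proposition~\ref{prop.scott}, $\kappa$ is not virtually $\kappa^+$-strong in $V[G]$.

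By Corollary~\ref{coro.inV}, fix a target $N\in V$ for the virtual $\theta$-strongness of $\kappa$ in $V$. Let $g\subseteq\col(\omega,N)$ be $V[G]$-generic. In $V[g]$ the set $H_\theta$ is countable, so a set of approximations that answers itself yields an actual witness $\pi\colon H_\theta\to N$.

In $N$ we have $\pi(\mathbb P)\cong\mathbb P*\dot{\mathbb Q}$, where $\dot{\mathbb Q}$ begins with $\add(\kappa^+,1)$ and is forced to be ${\leq}\kappa$-closed. The filter $G$ is $N$-generic, and $N[G]$ is countable in $V[G][g]$. So we can choose there an $N[G]$-generic filter $K$ for $\dot{\mathbb Q}_G$. Since $\pi''G=G$, the embedding lifts to
\[
\pi\colon H_\theta[G]\to N[G][K].
\]
As $\mathbb P$ has size $\kappa$, we have $H_\theta^{V[G]}=H_\theta[G]=H_\theta^{N[G]}$. By closure, this is also $H_\theta^{N[G][K]}$. Thus the lift witnesses that $\kappa$ is faintly $\theta$-strong in $V[G]$.
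\end{proof}

The hypothesis of Theorem~\ref{theo.faint} is consistent relative to a remarkable cardinal. Indeed, Cheng and Gitman \cite{CG} show that a remarkable $\kappa$ can be made to stay remarkable after forcing with $\add(\kappa,\mu)$, for every $\mu$.

\section{Questions}

Theorem~\ref{theo.main} moves a target into $V$, but the new target need not be closed. Theorem~\ref{theo.closure} keeps some closure, but it assumes that the old target is already in $V$.

\begin{question}
If $\kappa$ is virtually $\theta$-supercompact, is this always witnessed by a target that is an element of $V$?
\end{question}

The proof of Lemma~\ref{lemm.chain} needs $H_\theta$ to be an element of the target. This is not required of a virtually $\theta$-measurable cardinal, which is the critical point of a generic embedding of $H_\theta$ into any transitive $N\subseteq V$.

\begin{question}
If $\kappa$ is virtually $\theta$-measurable and $\theta>\kappa^+$, is this always witnessed by a target that is an element of $V$?
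\end{question}

Remarkable cardinals were found through an equiconsistency, and one may hope for local versions of it.

\begin{question}
Is some natural restriction of $L(\mathbb R)$-absoluteness for proper forcing equiconsistent with one of the assertions in Corollary~\ref{coro.strength}?
\end{question}

\appendix
\section{Chart of the local notions}

An entry records whether the property in its row implies the property in its column, for the same $\kappa$ and $\theta$. All three properties are the virtual ones of Definition~\ref{defi.three}. The negative entries come from Corollary~\ref{coro.answer}.

\begin{center}
\begin{tabular}{l|ccc}
 & $\theta$-strong & $\theta$-supercompact & \`a la Magidor\\ \hline
$\theta$-strong & -- & no & no\\
$\theta$-supercompact & yes & -- & no\\
\`a la Magidor & no & no & --
\end{tabular}
\end{center}

\end{document}
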